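\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{{\cal A}}\newcommand{\cB}{{\cal B}}\newcommand{\cC}{{\cal C}}
\newcommand{\cF}{{\cal F}}\newcommand{\cY}{{\cal Y}}\newcommand{\cS}{{\cal S}}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}
\begin{document}
\begin{center}
{\Large\bf SUPERFIELD LAGRANGIAN QUANTIZATION\\
WITH AN ARBITRARY NUMBER\\ OF BRST SYMMETRIES\\}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
General gauge theories are quantized in a superspace with any number $N$ of
Grassmann coordinates, whose translations realize $N$ anticommuting BRST
symmetries. The $N$ generating equations are proved to be solvable if and only
if the Batalin--Vilkovisky master equation is. The solution is unique up to
exact transformations, preserves locality and can be chosen $GL(N)$-invariant.
Ward identities are derived and admissible gauges are constructed. For finitely
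many variables, the averages of observables are proved to equal those of the
Batalin--Vilkovisky scheme to all orders in $\hbar$.
\end{quotation}

\section{Introduction}

Gauge invariance survives quantization in the form of BRST symmetry.$^{1,2}$
In a general gauge theory the generators may be reducible and may close only on
shell. The symmetry is then governed by the master equation of Batalin and
Vilkovisky$^{3}$ (BV).

For Yang--Mills fields, BRST transformations have long been understood as
translations in superspace.$^{4}$ Lavrov, Moshin and Reshetnyak$^{5}$ extended
this picture to general gauge theories, using one Grassmann coordinate. Their
gauge-fixing procedure was generalized in Ref.~6.

Two BRST symmetries are provided by the $Sp(2)$ method of Batalin, Lavrov and
Tyutin,$^{7}$ which has a cohomological interpretation$^{8}$ and a superfield
form.$^{9}$ Shahverdiyev and Tyutin$^{10}$ proved that its classical equations
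have local solutions for regular irreducible theories. Three symmetries were
constructed for irreducible theories by Bizdadea and Saliu,$^{11}$ and three and
four for Yang--Mills theories by Reshetnyak.$^{12}$ A superfield formalism with
$N$ supercharges is known in the Hamiltonian setting.$^{13}$ To our knowledge,
there is no Lagrangian quantization of general gauge theories for arbitrary
$N$, and none of reducible theories for any $N>2$.

Our aim is to give such a quantization for every $N$ and to prove its
equivalence to the BV method. The only input for solving the generating
equations is a BV action. We make no assumption about closure or irreducibility
of the gauge algebra. The main step is to introduce a grading in which the
equations have exactly one obstruction, the BV master equation itself.

The form of the functional integral follows Refs.~5--7 and 9. Our ghosts are
closed differential forms in the Grassmann directions, as suggested by the
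horizontality condition$^{4}$ and by the geometry of Ref.~14. The complex used
in Section 4 is the Tate complex of an exterior algebra, familiar from the
Bernstein--Gelfand--Gelfand correspondence.$^{15}$ The determination of averages
by cohomology in Section 5 follows the idea of Ref.~16.

We use De Witt's condensed notation.$^{17}$ All derivatives act from the left.
Grassmann parity is denoted by $\varepsilon$ and ghost number by gh. The letter
$I$ stands for a subset $\{a_1<\dots<a_p\}$ of $\{1,\dots,N\}$, and
$e_I=e_{a_1}\cdots e_{a_p}$ for anticommuting operators $e_a$.

\section{Basic Definitions}

Take a superspace with coordinates $(x^\mu,\theta^a)$, $a=1,\dots,N$, and put
$\partial_a=\partial/\partial\theta^a$ and
$\int d^N\theta=\partial_1\cdots\partial_N$. We introduce superfields
$\Phi^A(\theta)$ of parity $\varepsilon_A$ and super-antifields
$\Phi^*_A(\theta)$ of parity $\varepsilon_A+N$. Translations in $\theta^a$ are
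generated by the odd derivations
\[
 U_a\Phi^A=\partial_a\Phi^A,\qquad V_a\Phi^*_A=\partial_a\Phi^*_A,\qquad
 U_a\Phi^*_A=V_a\Phi^A=0. \tag{1}
\]
The components are defined by $\phi^A=\Phi^A(0)$, $\phi^A_I=U_I\phi^A$ and
\[
 \Phi^*\Phi\equiv\int d^N\theta\,\Phi^*_A\Phi^A
 =J_A\phi^A+\sum_{I\ne\emptyset}\phi^{*I}_A\phi^A_I . \tag{2}
\]
Write $\phi^{*\emptyset}_A=J_A$. The identity $(U_a+V_a)\Phi^*\Phi=0$ gives
$V_a\phi^{*I}_A=0$ for $a\notin I$, and
\[
 V_a\phi^{*I}_A=(-1)^{\varepsilon_A+|I|}\,\eta\,\phi^{*\,I\setminus a}_A
 \quad(a\in I),\qquad\mbox{where }U_aU_{I\setminus a}=\eta\,U_I . \tag{3}
\]
In particular $V_aJ_A=0$. We set $J_A=0$ unless stated otherwise.

On functionals of $\phi^A$ and the antifields $\phi^{*I}_A$ we define $N$
operators and $N$ antibrackets by
\[
 \Delta_a=\frac{\delta}{\delta\phi^{*a}_A}\frac{\delta}{\delta\phi^A},\qquad
 (-1)^{\varepsilon(F)}(F,G)_a=\Delta_a(FG)-(\Delta_aF)G
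 -(-1)^{\varepsilon(F)}F\Delta_aG. \tag{4}
\]
For an even functional $W$ this means
\[
 (W,G)_a=\frac{\delta W}{\delta\phi^{*a}_A}\frac{\delta G}{\delta\phi^A}
 +\frac{\delta W}{\delta\phi^A}\frac{\delta G}{\delta\phi^{*a}_A}. \tag{5}
\]
For $N=1$ these are the BV operations, up to the substitution
$\phi^*_A\to(-1)^{\varepsilon_A}\phi^*_A$. We use the convention (4) in the BV
scheme as well.

By (3), the anticommutator of $V_a$ and $\Delta_b$ is antisymmetric in $a,b$.
Hence, for commuting parameters $u^a$,
\[
 (u^aV_a)^2=(u^a\Delta_a)^2=\{u^aV_a,u^b\Delta_b\}=0. \tag{6}
\]
Thus $u^a(\,,\,)_a$ satisfies the Jacobi identity and is differentiated by
$u^aV_a$ and $u^a\Delta_a$. For even $W$ put
\[
 E_a(W)=\tfrac12(W,W)_a+V_aW-i\hbar\Delta_aW,\qquad
 \sigma_a=V_a+(W,\cdot\,)_a-i\hbar\Delta_a. \tag{7}
\]
The properties just listed give
\[
 \sigma_aE_b+\sigma_bE_a=0,\qquad
 \sigma_a\sigma_b+\sigma_b\sigma_a=(E_a,\cdot\,)_b+(E_b,\cdot\,)_a. \tag{8}
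\]

We now specify the fields $\phi^A$. Let $z^\alpha$ be the minimal BV set of
fields of the theory, with finitely many species and ghost numbers
$k_\alpha\ge0$. Their antifields $z^*_\alpha$ have ghost numbers $-k_\alpha-1$.
Denote by $\cA$ the space of functionals of $z,z^*$, and by $\cA^j$ its part of
ghost number $j$. A BV action is an even $S\in\cA^0$ such that
\[
 \tfrac12(S,S)-i\hbar\Delta S=0. \tag{9}
\]
Its BRST operator is $\sigma=(S,\cdot\,)-i\hbar\Delta$.

By a {\it multiplet} we mean a vector space, graded by ghost number and parity,
with $N$ anticommuting odd operators of ghost number one. It is {\it free} if
it is a free module over the exterior algebra of these operators. Let $\cF_k$
be the free multiplet with basis $s_IC_{a_1\dots a_k}$, where $C$ is a symmetric
tensor of ghost number $k$. Let $\cC_k$ be its quotient by the relation
\[
 u^as_aC(u)=0,\qquad C(u)=C_{a_1\dots a_k}u^{a_1}\cdots u^{a_k}.
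\]
With $u^a=d\theta^a$, the relation says that $e^{\theta^as_a}C(u)$ is a closed
$k$-form. The maps $\cF_{k+1}\to\cF_k$ given by
$C_{a_0\dots a_k}\mapsto s_{(a_0}C_{a_1\dots a_k)}$ form the Koszul resolution
of the one-dimensional multiplet $\cC_0$. With suitable parities, we therefore
have exact sequences
\[
 0\to\cC_{k+1}\to\cF_k\to\cC_k\to0. \tag{10}
\]

We replace each $z^\alpha$ by a multiplet $\cC_{k_\alpha}$, whose generator
$C^\alpha$ has the parity of $z^\alpha$. The $\phi^A$ are a basis of these
multiplets, and ${\rm gh}\,\phi^{*I}_A=-{\rm gh}\,\phi^A-|I|$. The classical
fields are thus unchanged, while an ordinary ghost becomes $2^N-1$ fields. For
$N=2$ one recovers the fields of Ref.~7, and gh is the new ghost number used
there. The operators $s_a$ act linearly on the $\phi^A$ and should be
distinguished from the $U_a$.

We identify $z^\alpha$ with $C^\alpha_{1\dots1}$, and $z^*_\alpha$ with the
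antifield of this component for $I=\{1\}$. Then $(\,,\,)_1$ and $\Delta_1$
reduce on $\cA$ to the BV operations. We write $X|$ for the element of $\cA$
obtained from $X$ by setting all other variables to zero.

Besides the ghost number we need a second grading, the {\it level}. All fields
of the multiplet of $z^\alpha$ have level $k_\alpha$, and all their antifields
have level $-k_\alpha-1$. The operators $s_a$ and $V_a$ preserve the level,
while $\Delta_a$ and the antibrackets raise it by one. On $\cA$ the level
equals the ghost number. Let $\cB^\ell$ denote the functionals of level $\ell$,
and $\cB$ the series with levels bounded below.

All functionals are formal series in $\hbar$ and the antifields. At a fixed
ghost number and a fixed order in antifields, only finitely many levels occur.
We treat two classes together.
\begin{itemize}
\item[(F)] There are finitely many variables, as in a regularized theory.
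\item[(L)] The functionals are space-time integrals of local functions, with
finitely many derivatives at each order. The operators $\Delta_a$, $\Delta$ are
omitted. This covers the classical equations and the prescription
$\delta(0)=0$.
\end{itemize}
In either class the dependence on the classical fields may be smooth or formal.

Finally, we introduce the functional of level $-1$
\[
 W_0=\sum_{I\ne\emptyset}\phi^{*I}_A\,s_I\phi^A . \tag{11}
\]
It satisfies $E_a(W_0)=0$. Indeed, $\frac12(W_0,W_0)_a=s_aW_0$, and
$(V_a+s_a)W_0=0$ follows from $(U_a+V_a)\Phi^*\Phi=0$ on substituting
$\phi_I=s_I\phi$. Also $\Delta_aW_0=0$, since $s_a$ changes the ghost number.

To fix the gauge one may add free multiplets to the $\phi^A$, as a nonminimal
sector. They will enter the quantum action only through (11), and they are not
included in $\cB$.

\section{Quantization Rules}

We define the generating functional of Green's functions by
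\[
 Z[\Phi^*]=\int d\Phi'\,d\Phi^{*\prime}\rho[\Phi^{*\prime}]
 \exp\Big\{\frac i\hbar\big(W_\Psi[\Phi',\Phi^{*\prime}]+\Phi^*\Phi'\big)\Big\},
 \tag{12}
\]
\[
 W_\Psi=W(\phi,\phi^*)-\Phi^*\Phi+\int d^N\theta\,\Psi(\Phi(\theta)). \tag{13}
\]
The weight $\rho[\Phi^*]=\delta(\int d^N\theta\,\Phi^*)$ imposes $J=0$ on the
integration variables, while the external $\Phi^*$ is unrestricted. The gauge
functional $\Psi$ has parity $N$, and the last term of (13) equals
$U_1\cdots U_N\Psi(\phi)$. The quantum action $W$ is even, has ghost number zero
and obeys the generating equations
\[
 \tfrac12(W,W)_a+V_aW=i\hbar\Delta_aW,\qquad a=1,\dots,N, \tag{14}
\]
with the boundary conditions
\[
 W=W_0+W_1+W_2+\cdots,\qquad W_n\in\cB^{n-1}\quad(n\ge1),\qquad W|=S. \tag{15}
\]
In particular, $W$ reduces to the classical action $\cS$ at $\phi^*=\hbar=0$.

At vanishing sources the integrand of (12) is invariant under $N$
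supersymmetries with constant odd parameters $\mu^a$,
\[
 \delta\Phi^A(\theta)=\mu^a\partial_a\Phi^A(\theta),\qquad
 \delta\phi^{*I}_A=\mu^a\Big(V_a\phi^{*I}_A
 +\delta^I_{\{a\}}\frac{\delta W}{\delta\phi^A}\Big). \tag{16}
\]
Indeed, their generators $Q_a$ satisfy $Q_aW_\Psi=\frac12(W,W)_a+V_aW$ and have
divergence $\Delta_aW$. The integrand is therefore multiplied by
$1+(i/\hbar)\mu^aE_a(W)=1$. On the superfields, the transformations (16) are
pure translations for any gauge algebra.

Let $\langle\,\cdot\,\rangle$ be the normalized average at vanishing sources.
For any functional $G$ of the integration variables, and any $X(\phi,\phi^*)$,
\[
 \langle Q_aG\rangle=0,\qquad\langle\sigma_aX\rangle=0. \tag{17}
\]
The first relation expresses the invariance (16). The second follows from it,
because
\[
 (Q_aX-\sigma_aX)\,e^{iW_\Psi/\hbar}
 =i\hbar\frac{\delta}{\delta\phi^{*a}_A}
 \Big(e^{iW_\Psi/\hbar}\frac{\delta X}{\delta\phi^A}\Big).
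\]

Under a change of $\Psi$ the vacuum functional varies by
\[
 \delta\ln Z[0]=\frac i\hbar\langle Q_1U_2\cdots U_N\,\delta\Psi\rangle=0.
 \tag{18}
\]
This is the statement from which gauge independence of the $S$-matrix is
customarily inferred. Next, take $G=\exp(i\Phi^*\Phi'/\hbar)$ in (17) and use
the translation invariance of $\Phi^*\Phi'$. We obtain the Ward identities
\[
 V_aZ[\Phi^*]=0,\qquad U_a\Gamma[\Phi]=0,\qquad a=1,\dots,N. \tag{19}
\]
Here $\Gamma$ is the Legendre transform of $(\hbar/i)\ln Z$, when it exists. Its
identity holds because $(\hbar/i)\ln Z-\Phi^*\Phi$ is annihilated by $U_a+V_a$
and is stationary in $\Phi^*$.

We call $\Psi$ {\it admissible} if, at $\hbar=0$, the expansion of $W_\Psi$ has
no linear terms and a nondegenerate quadratic part. In class (F) the Wick
expansion then defines the averages as formal series in $\hbar$, and
integration by parts is valid. Eqs.~(17)--(19) are exact in that setting. In
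continuum field theory they have the usual formal status.

\section{Solution of the Generating Equations}

The operators $d_a=V_a+(W_0,\cdot\,)_a$ preserve the level and act linearly on
the variables. They anticommute by (8). On the fields, $d_a=s_a$. The antifields
of a multiplet $\cC_k$ form a multiplet with respect to $d_a$, which we denote
by $\cY_k$.

Let $M$ be any multiplet, with operators $e_a$ and components $M_j$ of ghost
number $j$. Its Tate complex $T(M)$ is defined as follows.
\begin{itemize}
\item For $j\ge0$, $T^j$ consists of the homogeneous polynomials of degree $j$
in $u^a$ with coefficients in $M_j$.
\item For $j<0$, $T^j$ consists of the homogeneous polynomials of degree $-j-1$
in commuting variables $v_a$ with coefficients in $M_{j+1-N}$.
\end{itemize}
The differential $T^j\to T^{j+1}$ is
\[
 u^ae_a\quad(j\ge0),\qquad e_1\cdots e_N\quad(j=-1),\qquad
 e_a\frac{\partial}{\partial v_a}\quad(j\le-2). \tag{20}
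\]
We compare $T(M)$ with the complex $(M,e_1)$ by the map
\[
 rX=\begin{cases}X(u)\ \mbox{at}\ u=(1,0,\dots,0),&j\ge0,\\
 (-1)^{(N-1)(j+1)}e_2\cdots e_N(\partial/\partial v_1)^{-j-1}X,&j<0.\end{cases}
 \tag{21}
\]
It intertwines (20) with $e_1$, since $e_2\cdots e_Ne_a=0$ for $a\ne1$.

\stat{Lemma}{The maps $r$ and $X\mapsto X|$ induce isomorphisms
\[
 H^j\big(T(\cB^\ell,d)\big)\cong H^j(\cB^\ell,d_1)\cong
 \begin{cases}\cA^j,&\ell=j,\\0,&\ell\ne j.\end{cases} \tag{22}
\]}

The proof has four steps.

(i) Call two multiplets {\it linked} if they are the ends of a short exact
sequence with a free middle term. We claim that every $\cC_k$ and $\cY_k$ is
joined to $\cC_0$ by a finite chain of links. For $\cC_k$ this is (10). The dual
of a finite-dimensional free multiplet is free, so the same holds for the dual
multiplets $\cC_k^*$.

For $\cY_k$, restore $J_A$. By (3), the components of the $\Phi^*_A(\theta)$
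span a free multiplet $\cF'$ with respect to $V_a$. Define $K_A$ by
$K_A\phi^A=J_A\phi^A+W_0$. This expression is annihilated by $V_a+s_a$, so the
$K_A$ span a submultiplet isomorphic to $\cC_k^*$. The relations $K_A=0$ read
$J_A=-(-1)^{\varepsilon_A}\delta W_0/\delta\phi^A$. Substituting them into (3)
turns $V_a$ into $d_a$. We thus have the required link,
\[
 0\to\cC_k^*\to\cF'\to\cY_k\to0. \tag{23}
\]

(ii) We show that $r$ induces an isomorphism in cohomology for any finite
tensor product of multiplets $\cC_k$ and $\cY_k$. For $M=\cC_0$ this is clear,
as both complexes are one-dimensional and concentrated in degree zero.

For a free multiplet both complexes are exact. It suffices to consider the
exterior algebra $\Lambda$ of the $e_a$, for which $(\Lambda,e_1)$ is evidently
exact. The Koszul complex $(\Lambda[u],u^ae_a)$ has its cohomology spanned by
$e_1\cdots e_N$. The de Rham complex $(\Lambda[v],e_a\partial/\partial v_a)$ has
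its cohomology spanned by $1$. The middle map in (20) sends the latter class to
the former, so $T$ is exact.

The tensor product of $\Lambda$ with any multiplet $M$ is free: the elements
$e_I(1\otimes m)$, with $m$ running over a basis of $M$, form a basis by
triangularity. Hence, if $M'$ and $M''$ are linked, so are $M\otimes M'$ and
$M\otimes M''$. For linked multiplets, the connecting maps of the two long exact
sequences are isomorphisms and commute with $r$. The assertion for one of them is
therefore equivalent to the assertion for the other. By (i), we can replace the
factors of a tensor product by $\cC_0$ one at a time, which proves the assertion.

(iii) The same connecting maps show that each $\cC_k$ and $\cY_k$ has
one-dimensional $d_1$-cohomology. To find it, grade the variables by the number
$\nu$ of tensor indices different from 1. Fields have $\nu\ge0$, antifields have
$\nu\le0$, and $d_1$ preserves $\nu$. Since $s_1C_{1\dots1}=0$, the only
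variables with $\nu=0$ are $z$ in $\cC_k$ and $z^*$ in $\cY_k$. These represent
the cohomology, and the other variables span an exact subcomplex.

(iv) The space $\cB^\ell$ is built by direct sums and products from the spaces
\[
 (P\otimes M_1\otimes\dots\otimes M_n)_{\rm sym}. \tag{24}
\]
Each $M_i$ is a $\cC_k$ with $k\ge1$ or a $\cY_k$, and sym denotes graded
symmetrization in like factors. The space $P$ consists of the functionals of
$\hbar$ and the classical fields that are multilinear in $n$ test fields. The
test fields carry the indices $\alpha$ and the dependence on $x$. In class (L),
$P$ consists of local functionals, with total divergences already factored out.
The operators $d_a$ act only on the $M_i$. Cohomology commutes with tensoring by
$P$, with symmetrization, and with sums and products. Thus (ii) gives the first
isomorphism in (22), and (iii) with the K\"unneth formula gives the second. The
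Lemma is proved.

\medskip
We shall use the following cases of (22), each at a fixed level.
\begin{itemize}
\item[(a)] Every $S\in\cA^0$ equals $X|$ for some $X\in\cB^0$ of ghost number
zero with $d_aX=0$.
\item[(b)] If ${\rm gh}\,X=0$, $d_aX=0$ and $X|=0$, then $X=d_1\cdots d_NY$.
\item[(c)] If ${\rm gh}\,R_a=1$, $d_aR_b+d_bR_a=0$ and $R_1|=0$, then
$R_a=d_aX$.
\end{itemize}
The restrictions in (b) and (c) vanish automatically when the level differs from
the ghost number. We also need the relations
\[
 (X,X')_1\big|=(X|,X'|),\qquad(\Delta_1X)\big|=\Delta(X|)
 \qquad\mbox{if }d_1X=d_1X'=0. \tag{25}
\]
They hold because $X-X|$ and $X'-X'|$ are $d_1$-exact by (22). The operator
$d_1$ differentiates $(\,,\,)_1$ and anticommutes with $\Delta_1$, and
$d_1$-exact terms have zero restriction.

\stat{Theorem 1}{Let $N\ge1$, and let $S\in\cA^0$ be even and of class (F) or
(L). Eqs.~(14), (15) have a solution of the same class if and only if $S$
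satisfies the BV equation (9). The solution can be chosen invariant under $GL(N)$
and under the linear symmetries of $S$ that act on the indices $\alpha$ and on
space-time.}

Indeed, the component of (14) at level $-1$ is already satisfied. At level $0$
we have $d_aW_1=0$. By (a) this has a solution with $W_1|=S$. The other $W_n$ do
not contribute to $W|$, since their level differs from their ghost number. At
level $n-1$, for $n\ge2$, we have
\[
 d_aW_n=-R^{(n)}_a,\qquad
 R^{(n)}_a=\frac12\sum_{m=1}^{n-1}(W_m,W_{n-m})_a-i\hbar\Delta_aW_{n-1}.
 \tag{26}
\]
Suppose that the equations at lower levels hold. Then $R^{(n)}_a$ is the lowest
component of $E_a(W_0+\dots+W_{n-1})$, and the first identity in (8) gives
$d_aR^{(n)}_b+d_bR^{(n)}_a=0$. By (c), Eq.~(26) is solvable precisely when
$R^{(n)}_1|=0$. Now $R^{(n)}_1$ has ghost number one and level $n-1$, so this
condition is automatic for $n\ne2$. For $n=2$, Eq.~(25) gives
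\[
 R^{(2)}_1\big|=\tfrac12(S,S)-i\hbar\Delta S. \tag{27}
\]
This proves both necessity and sufficiency.

As to invariance, every choice made above can be made through a right inverse of
a linear map between finite-dimensional spaces built from
$M=M_1\otimes\dots\otimes M_n$ in (24). For (26), the map is
$T^0(M)\to T^1(M)$, taken onto its image. For $W_1$, it is the projection of
cocycles onto $H^0(T(M))$. At level zero this last space is one-dimensional. It
is a trivial representation of $GL(N)$, since a monomial in $z,z^*$ of ghost
number zero is invariant under diagonal matrices. By complete reducibility, the
right inverses can be chosen to commute with $GL(N)$ and with permutations of
like factors. They also commute with every transformation acting on $P$ alone,
such as a Poincar\'e transformation. This completes the proof.

For example, let $z^i$ be classical fields and $c^\beta$ ghosts of ghost number
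one. The terms of $S$ made of classical fields and products $z^*_ic^\beta$
include the gauge generators and the terms describing their off-shell
nonclosure. They are lifted to $W_1$ by the $d_a$-invariant substitution
\[
 z^*_ic^\beta\ \to\ \sum_{I=\{a_1<\dots<a_p\}\ne\emptyset}
 \phi^{*I}_i\,s_{a_1}\cdots s_{a_{p-1}}C^\beta_{a_p}.
\]

The arbitrariness of the solution is described by the flows
\[
 \frac{dW}{d\tau}=\sigma_1\cdots\sigma_NY,\qquad Y\in\cB^\ell,\quad\ell\ge0,
 \quad{\rm gh}\,Y=-N,\quad\varepsilon(Y)=N, \tag{28}
\]
where the $\sigma_a$ are built from $W(\tau)$.

\stat{Theorem 2}{The flows (28) preserve (14) and (15). Any two solutions with
the same $S$ are related by a sequence of such flows, of increasing levels.}

In fact, the equation for $W_n$ in (28) contains on its right-hand side only the
$W_m$ with $m<n$. It is therefore solved by successive integrations. The flow
leaves $W_0$ unchanged and changes $W_1$ by a $d_1$-exact term, so (15) is
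preserved. Further, $dE_a/d\tau=\sigma_a\sigma_1\cdots\sigma_NY$. By (8), this is
a sum of terms each containing an antibracket of some $E_b$ with a functional of
nonnegative level. Such terms start at a higher level than $E_b$. Induction on
the level shows that $E_a(\tau)=0$ if $E_a(0)=0$.

Now let two solutions $W$, $W'$ agree up to $W_{n-1}$. Then $W_n'-W_n$ is
annihilated by the $d_a$ and has zero restriction. By (b), it equals
$d_1\cdots d_NY$ with $Y\in\cB^{n-1}$. The flow (28) over unit time makes the
solutions agree up to $W_n$. Iteration proves the theorem.

\section{Relation to the BV Quantization Scheme}

For $N=1$ the solution is $W=S+W_0$, where $W_0$ contains only the nonminimal
doublets. Integration over $\phi^A_1$ in (12) then yields the BV integral, as in
Ref.~5. We show that the physical content is the same for every $N$, beginning
with observables and anomalies.

\stat{Theorem 3}{For any solution of (14), (15) and any $j$,
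\[
 H^j\big(T(\cB,\sigma_a)\big)\cong H^j(\cB,\sigma_1)\cong H^j(\cA,\sigma).
 \tag{29}
\]
The first map is $r$. The second is $X\mapsto X|$, on representatives with levels
$\ge j$. Every BV cocycle is the image of a cocycle of $T(\cB,\sigma_a)$.}

Indeed, the $\sigma_a$ anticommute by (8). The first two complexes are filtered
by the level, and $r$ respects the filtration. By the Lemma, $r$ identifies the
first pages of their spectral sequences. This page is $\cA$, with $\cA^j$ placed
in degree $j$ and level $j$. Its differential is induced by
$(W_1,\cdot\,)_1-i\hbar\Delta_1$, and so equals $\sigma$ by (25). The later
differentials raise the degree by one and the level by at least two, so they
vanish. For convergence, note that the levels of each element are bounded below.
The corrections that extend a cocycle, or remove an exact leading term, have
increasing levels, and their sum lies in $\cB$. This proves (29).

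For $j=0$, every BV observable $O\in\cA^0$, $\sigma O=0$, has an {\it extension}
$\hat O$ of ghost number zero and nonnegative levels, with
\[
 \sigma_a\hat O=0\quad(a=1,\dots,N),\qquad\hat O|=O.
\]
It is unique up to terms $\sigma_1\cdots\sigma_NY$. For $j=1$, the solutions of
the consistency conditions $\sigma_aR_b+\sigma_bR_a=0$, taken modulo $\sigma_aX$,
correspond bijectively to BV classes. In class (L), the additional symmetries
thus bring no new candidate anomalies. Moreover, when $W$ is $GL(N)$-invariant,
every nonzero combination $u^a\sigma_a$ has the BV cohomology. Each of the $N$
symmetries is therefore a full BRST symmetry.

We turn to the functional integral, in class (F), with all functionals expanded
as formal series about a stationary point. At $\hbar=0$ the BV action then starts
with $S^{(2)}=\cS^{(2)}+z^*_\alpha\,\delta_0z^\alpha$, where $\delta_0$ is a
linear nilpotent derivation. We make the standard assumption of BV perturbation
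theory: $S$ is proper and the stationary orbit is nondegenerate. Explicitly,
there are linear coordinates $z=(h,x,y)$ such that
\[
 \delta_0h=0,\quad\delta_0x=y,\quad{\rm gh}\,h=0,\qquad
 \cS^{(2)}=\cS^{(2)}(h)\ \mbox{is nondegenerate}. \tag{30}
\]

Let $\psi$ be an admissible BV gauge fermion of ghost number $-1$. It depends on
$z$ and on nonminimal doublets $(c,b)$ with $\delta_0c=b$. We count the $c$ among
the $x$, and the $b$ among the $y$. At $b=0$ the quadratic part of $\psi$ has the
form $\sum_{k\ge0}\bar c^{(k)}\psi_k\,c^{(k)}$. Here $c^{(k)}$ collects the
variables $z$ and $c$ of ghost number $k$, and $\bar c^{(k)}$ collects the
variables $c$ of ghost number $-k-1$.

To each nonminimal $c^{(k)}$ we assign a free multiplet generated by a symmetric
tensor $c^{(k)}_{a_1\dots a_k}$ of the same parity. To each $\bar c^{(k)}$ we
assign a free multiplet generated by a symmetric tensor
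$\bar c^{(k)a_1\dots a_k}$, with parity shifted by $N-1$. The latter transforms
under $GL(N)$ with an extra factor $\det^{-1}$. For the minimal variables we use
the tensors $C_{a_1\dots a_k}$. Put
\[
 \Psi=\sum_{k\ge0}\bar c^{(k)a_1\dots a_k}\,\psi_k\,c^{(k)}_{a_1\dots a_k}.
 \tag{31}
\]
The resulting gauge term in (13) is $GL(N)$-invariant. In field theory the same
formula gives a local gauge term whenever $\psi$ is local.

\stat{Theorem 4}{For every $N$ and every $GL(N)$-invariant solution $W$, the
gauge (31) is admissible.}

To see this, note that by ghost number the expansion of $W$ at $\hbar=0$ starts
with $\cS^{(2)}+\sum_{I\ne\emptyset}\phi^{*I}_At^A_I(\phi)$, where the $t_I$ are
linear. Define derivations $\hat s_a$ by $\hat s_a\phi^A=t^A_a$. The quadratic
part of (14) says that they anticommute and that $t_I=\hat s_I\phi$. The
variables $\phi^{*I}$ are Lagrange multipliers for $\phi_I=\hat s_I\phi$.
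Admissibility is therefore equivalent to nondegeneracy of the quadratic form
\[
 q(\phi)=\cS^{(2)}(h)+\hat s_1\cdots\hat s_N\Psi. \tag{32}
\]

By (15), $\hat s_a-s_a$ raises the level. Hence $u^a\hat s_aC^\alpha(u)$ is a
combination of fields of ghost number $k_\alpha+1$ and level greater than
$k_\alpha$. The only such fields are the tensors $C^\beta$ with
$k_\beta=k_\alpha+1$. By $GL(N)$-invariance the combination is
$m^\alpha_\beta C^\beta(u)$, and the condition $W|=S$ gives
$m^\alpha_\beta z^\beta=\delta_0z^\alpha$. In the basis (30) this reads
\[
 \hat s_ah=0,\qquad y(u)=u^a\hat s_a\,x(u). \tag{33}
\]
The $\hat s_IC_{a_1\dots a_k}$ span the minimal fields, since the
$s_IC_{a_1\dots a_k}$ do and $\hat s_a-s_a$ raises the level. By (33), these
fields are then spanned by $h$ and the $\hat s_Ix_{a_1\dots a_k}$. By (10),
$\dim\cF_k=\dim\cC_k+\dim\cC_{k+1}$, so this spanning set is a basis. The
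nonminimal multiplets are free by definition. Thus $h$ and the components
$\hat s_Ix$ of unconstrained superfields are coordinates on the whole space of
fields.

Let $\Psi_{xx}$ be the part of $\Psi$ containing neither $h$ nor $y$, and define
$\psi_{xx}$ in the same way from the quadratic part of $\psi$. In the BV case the
variables $x$ enter (32) only through $\delta_0\psi_{xx}$. Admissibility of
$\psi$ therefore forces $\psi_{xx}$ to be nondegenerate. By (31), $\Psi_{xx}$ is
a direct sum of copies of the blocks of $\psi_{xx}$, so it is nondegenerate too.

Assign weight $|I|$ to $\hat s_Ix$ and weight $N/2$ to $h$. The part of $q$ of
weight $N$ is $\cS^{(2)}(h)+\hat s_1\cdots\hat s_N\Psi_{xx}$. It is
nondegenerate, because its second term pairs each $\hat s_Ix$ with the component
carrying the complementary set of indices, through the matrix of $\Psi_{xx}$. By
(33), all other terms of $q$ have greater weight. Rescale each coordinate of
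weight $w$ by $t^{\,w-N/2}$. This preserves the part of weight $N$ and makes the
other terms arbitrarily small as $t\to0$. Hence $q$ is nondegenerate, as claimed.

\stat{Theorem 5}{In class (F), assume (30). Let $W$ be any solution of (14),
(15), let $\Psi$ be any admissible gauge, and let $\hat O$ be any extension of a
BV observable $O$. Then, as formal series in $\hbar$,
\[
 \langle\hat O\rangle=\langle O\rangle_{\rm BV}, \tag{34}
\]
where the right-hand side is computed in any admissible BV gauge.}

Indeed, by (30) the operator $(S^{(2)},\cdot\,)$ maps $x$ to $y$, $y^*$ to
$\pm x^*$, and $h^*$ invertibly to $h$. Its cohomology on formal series thus
consists of constants. Give every variable weight one and $\hbar$ weight three.
The rest of $\sigma$ raises this weight, so successive approximation gives
\[
 O=\kappa+\sigma\chi,\qquad\kappa\in\mathbb C[[\hbar]].
\]
By Theorem 3, $\hat O-\kappa=\sigma_1X$ for some $X\in\cB$. This relation is
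unaffected by the nonminimal sector, on which $X$ does not depend. Eq.~(17) now
gives $\langle\hat O\rangle=\kappa$. The constant $\kappa$ was obtained without
reference to $N$, $W$ or $\Psi$, and the case $N=1$ gives
$\langle O\rangle_{\rm BV}=\kappa$. This proves (34).

In particular, let $S$ and $W$ depend smoothly on a coupling $g$, with the
stationary point and the admissible gauges held fixed. Then $\partial_gW$ is an
extension of $\partial_gS$. By (34), $\partial_g\ln Z[0]$ equals its BV value.
The two vacuum functionals therefore differ only by a factor independent of $g$.

\section{Conclusion}

We have extended the superfield quantization of general gauge theories to any
number $N$ of BRST symmetries. They act on the superfields by the translations
(16) and lead to the Ward identities (19). The generating equations (14) have
the single obstruction (27), so their solutions of the form (15), modulo the
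flows (28), correspond bijectively to BV actions. The correspondence preserves
locality and Poincar\'e invariance. Already for $N=2$, it extends the locality
theorem of Ref.~10 to every theory with a local BV action, reducible or not.
Observables and candidate anomalies are those of the BV scheme, by (29). Every
admissible BV gauge gives an admissible gauge (31), and the averages agree, by
(34).

The statements involving $\Delta_a$ and the averages have been proved for
finitely many variables, as formal series in $\hbar$. For continuum theories,
Theorems 1--3 hold for local functionals with $\Delta_a$ omitted. We have not
treated renormalization or nonperturbative questions.

\begin{center}\Large\bf References\end{center}
\begin{itemize}
\item[1.] C.Becchi, A.Rouet, R.Stora, \underline{Commun. Math. Phys.} 42 (1975)
127.
\item[2.] I.V.Tyutin, Lebedev Institute preprint No.~39 (1975), arXiv:0812.0580.
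\item[3.] I.A.Batalin, G.A.Vilkovisky, \underline{Phys. Lett.} B102 (1981) 27;
\underline{Phys. Rev.} D28 (1983) 2567.
\item[4.] L.Bonora, M.Tonin, \underline{Phys. Lett.} B98 (1981) 48.
\item[5.] P.M.Lavrov, P.Yu.Moshin, A.A.Reshetnyak, \underline{Mod. Phys. Lett.}
A10 (1995) 2687, hep-th/9507104.
\item[6.] B.Geyer, P.M.Lavrov, P.Yu.Moshin, hep-th/9906183.
\item[7.] I.A.Batalin, P.M.Lavrov, I.V.Tyutin, \underline{J. Math. Phys.} 31
(1990) 1487; 32 (1991) 532; 32 (1991) 2513.
\item[8.] M.Henneaux, \underline{Phys. Lett.} B282 (1992) 372; P.Gr\'egoire,
M.Henneaux, \underline{J. Phys.} A26 (1993) 6073.
\item[9.] P.M.Lavrov, \underline{Phys. Lett.} B366 (1996) 160; P.M.Lavrov,
P.Yu.Moshin, hep-th/0102106.
\item[10.] S.S.Shahverdiyev, I.V.Tyutin, hep-th/9804088.
\item[11.] C.Bizdadea, S.O.Saliu, hep-th/0105234.
\item[12.] A.A.Reshetnyak, arXiv:1701.00009.
\item[13.] I.A.Batalin, K.Bering, hep-th/0401169.
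\item[14.] D.Kochan, P.\v Severa, math/0307303; P.\v Severa, math/0612349.
\item[15.] I.N.Bernstein, I.M.Gelfand, S.I.Gelfand, \underline{Funct. Anal.
Appl.} 12 (1978) 212; D.Eisenbud, G.Fl\o ystad, F.-O.Schreyer,
\underline{Trans. Amer. Math. Soc.} 355 (2003) 4397.
\item[16.] O.Gwilliam, T.Johnson-Freyd, arXiv:1202.1554.
\item[17.] B.S.De Witt, \underline{Dynamical Theory of Groups and Fields}
(Gordon and Breach, New York, 1965).
\end{itemize}
\end{document}
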